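\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Ar}{\mathsf{A}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
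\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Energy and spectral area of Higgs bundles]{A sharp energy--area inequality on the universal moduli space of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the energy function on the universal moduli space of polystable $\SL_r(\C)$-Higgs bundles up to an optimal additive constant. In genus $g$, the energy is at least the area of the spectral curve and exceeds it by at most $\pi(g-1)r(r^2-1)/3$. No condition is imposed on the spectral curve or on the Riemann surface. The upper bound is attained only by uniformizing Higgs bundles, and it cannot be improved at any prescribed value of the area. The Wolf--Minsky inequality in rank two and the Arakelov bound on the nilpotent cone are special cases. We also find the optimal constant for each generic Jordan type and for each complex semisimple group. It follows that the Hitchin section maximizes the total energy in its fiber up to a factor of two, and that scaling orbits are almost minimizing for the Hitchin metric, uniformly over Teichm\"uller space.
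\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The energy of a polystable Higgs bundle is the squared $L^2$ norm of its Higgs field in the harmonic metric. On the moduli space of a fixed curve, it is a moment map for the circle action and a K\"ahler potential for the character variety~\cite{Hitchin87}. It also governs the dependence of nonabelian Hodge theory on the curve. Hitchin uses it to construct the complex structure of the universal moduli space over Teichm\"uller space~\cite{Hitchin26}, and Collier--Toulisse--Wentworth relate its Levi form to the isomonodromic foliation~\cite{CTW}. Cao has extended the analytic construction of this space to all polystable $\SL_r(\C)$-Higgs bundles~\cite{Cao}. The definition of the energy requires a solution of the Hitchin equations. It is therefore natural to ask how much of it can be read from holomorphic data.

In rank two, the answer goes back to Wolf and Minsky. The energy of a harmonic map to a hyperbolic surface or three-manifold differs from a fixed multiple of the $L^1$ norm of its Hopf differential by at most a topological constant~\cite{Wolf,Minsky1,Minsky2}; see~\cite{DT} for arbitrary $\SL_2(\C)$ representations. This inequality is uniform in the conformal structure, and it is a basic tool in the study of degenerating harmonic maps.

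In higher rank, estimates of this strength are known for special Higgs fields. For variations of Hodge structure they are the Arakelov inequalities~\cite{Peters,JZ}, and Li obtains sharp bounds for nilpotent fields of each Jordan type~\cite{LiNilpotent}. Dai and Li treat the Hitchin fibers containing a symmetric power of a Fuchsian representation, together with certain other fibers in which the eigenvalues are real multiples of one another~\cite{DL22}. Area estimates for cyclic Higgs bundles in the rank-three Hitchin section appear in~\cite{OT}. For general Higgs fields, Simpson's main estimate~\cite{Simpson90} and its refinements by Mochizuki~\cite{Mochizuki} and Sagman--Smillie~\cite{SS} compare the norm of the field with its eigenvalues. Their additive error terms are local and depend on the separation of the eigenvalues. We know of no earlier bound on the total error that holds for all Higgs bundles of a given rank $r\geq3$, even on a fixed curve.

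In this paper, we prove the optimal such bound, in every rank and for every complex semisimple group. After a branched cover, the Higgs field becomes triangular. The Chern--Weil formula bounds its strictly triangular part by the degrees of the invariant subbundles. The problem is then to find a triangular form whose degrees are not too negative, and this is a question of algebraic geometry. No estimate near the discriminant is needed, so singular and nonreduced spectral curves are covered by the same argument.

\subsection{The inequality and its optimality}

Throughout, $g\geq2$ and $r\geq2$. Let $\cM$ be the universal moduli space of marked polystable $\SL_r(\C)$-Higgs bundles $x=(X,E,\varphi)$ of genus $g$, and let $\cM_X$ be its fiber over $X$. By~\cite{Hitchin87,Simpson88}, each such bundle has a harmonic metric, that is, a Hermitian metric $h$ with
\begin{equation}\label{eq:hitchin}
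F_h+[\varphi,\varphi^{*}]=0.
\end{equation}
For an endomorphism-valued form $a=a_0\,dz$ or $a=a_0\,d\bar z$, we put
\begin{equation*}
|a|^2=\tr(a_0a_0^*)\,i\,dz\wedge d\bar z,
\end{equation*}
and likewise for scalar forms. Let $\lambda_1,\ldots,\lambda_r$ be the eigenvalues of $\varphi$, counted with multiplicity. The \emph{energy} and the \emph{spectral area} are
\begin{equation*}
\En(x)=\int_X|\varphi|^2,\qquad
\Ar(x)=\int_X\sum_{j=1}^r|\lambda_j|^2.
\end{equation*}
Thus $\Ar(x)$ is the area of the spectral curve, with multiplicities, for the flat metric defined by the tautological one-form. It depends only on the characteristic polynomial of $\varphi$, and it vanishes exactly on the nilpotent cone.

We call $x$ \emph{uniformizing} if
\begin{equation*}
E=L\otimes\bigoplus_{j=1}^rK_X^{(r+1-2j)/2},\qquad L^r\simeq\cO_X,
\end{equation*}
and $\varphi$ is the sum of the natural isomorphisms from the $j$th summand to the $(j+1)$st summand tensored with $K_X$, for $j<r$. The energy of such a point is $e_r$, where
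\begin{equation*}
e_n=\frac{\pi}{3}(g-1)\,n(n^2-1),\qquad n\geq1.
\end{equation*}

\begin{alphthm}\label{thm:main}
Every $x\in\cM$ satisfies
\begin{equation}\label{eq:main}
\Ar(x)\leq\En(x)\leq\Ar(x)+e_r.
\end{equation}
Equality holds on the left exactly when $F_h=0$, and on the right exactly when $x$ is uniformizing. For every $a>0$, the set of values of $\En$ on $\{x\in\cM:\Ar(x)=a\}$ is the whole interval $[a,a+e_r)$.
\end{alphthm}

The lower bound is Schur's inequality for the eigenvalues of a matrix. The upper bound is the main result. The last assertion shows that no stronger relation between $\En$ and $\Ar$ holds on $\{\Ar>0\}$.

\subsection{Jordan types and other structure groups}

\begin{defn}\label{defn:type}
Division of $\varphi$ by a nonzero meromorphic one-form gives an endomorphism of the $\C(X)$-vector space of meromorphic sections of $E$. The \emph{generic Jordan type} of $\varphi$ is the partition $\mu=(\mu_1\geq\cdots\geq\mu_s)$ of $r$ formed by the degrees of the invariant factors of this endomorphism.
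\end{defn}

A field with reduced spectral curve has type $(r)$. For a nilpotent field, the $\mu_i$ are the sizes of the Jordan blocks at a general point.

\begin{alphthm}\label{thm:type}
If $x\in\cM$ has generic Jordan type $\mu$, then
\begin{equation*}
\En(x)-\Ar(x)\leq e_{\mu_1}+\cdots+e_{\mu_s},
\end{equation*}
and equality occurs for every $\mu$. In particular, if $\varphi$ has rank at most $k<r$, then $\En(x)-\Ar(x)\leq e_{k+1}$.
\end{alphthm}

For example, the Higgs field of a representation in $\SU(p,q)$ or $\SO(p,q)$ has rank at most $2p$. For $p<q$, this gives the constant $e_{2p+1}$, which does not depend on $q$.

Now let $G$ be a connected complex semisimple group of adjoint type, with root system $\Delta$. For a polystable $G$-Higgs bundle $(P,\varphi)$ on $X$, we define $\En$ and $\Ar$ using the adjoint Higgs bundle $(\ad P,\ad\varphi)$. Other semisimple groups are covered by passing to the adjoint group. The \emph{uniformizing} $G$-Higgs bundle is induced from the torus bundle for which each simple root $\alpha$ has associated line bundle $L_\alpha=K_X^{-1}$. Its Higgs field is the sum of the sections $1\in H^0(L_\alpha\otimes K_X)$. We write $\hgt(\alpha)$ for the height of a root.

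\begin{alphthm}\label{thm:group}
Every polystable $G$-Higgs bundle on a curve of genus $g$ satisfies
\begin{equation*}
0\leq\En-\Ar\leq4\pi(g-1)\sum_{\alpha\in\Delta}\hgt(\alpha)^2.
\end{equation*}
The upper bound is attained by the uniformizing $G$-Higgs bundle and by no other.
\end{alphthm}

\subsection{Hitchin fibers and the Hitchin metric}

Let $\sigma(x)$ be the point of the Hitchin section~\cite{Hitchin92} in the Hitchin fiber of $x$, and write $tx=(X,E,t\varphi)$. The Hitchin distance $d_X$ on $\cM_X$ is the infimum of the $L^2$ lengths of piecewise smooth paths of solutions $(\bar\partial_E,\varphi)$ of~\eqref{eq:hitchin} on a fixed Hermitian bundle. Here a tangent vector $(a,\psi)$ has squared norm $\int_X(|a|^2+|\psi|^2)$.

\begin{alphthm}\label{thm:geometry}
The energies of two points in the same Hitchin fiber differ by at most $e_r$, and the nilpotent cone is the only fiber in which this difference is attained. For every $x\in\cM$,
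\begin{equation}\label{eq:factor-two}
\En(x)\leq\En(\sigma(x))+e_r\leq2\,\En(\sigma(x)).
\end{equation}

If $x\in\cM_X$ has $\Ar(x)=1$, then
\begin{equation}\label{eq:distance}
\bigl|d_X(sx,tx)-(t-s)\bigr|\leq\frac{e_r}{2s},\qquad 0<s<t.
\end{equation}
The same estimate holds for the distance from $tx$ to $\{\Ar\leq s^2\}\subset\cM_X$.
\end{alphthm}

Dai and Li conjectured that the Hitchin section maximizes the energy density in each Hitchin fiber~\cite{DL20,DL22}. Inequality~\eqref{eq:factor-two} gives the integrated statement up to a factor independent of the rank and genus. We do not prove that the factor can be taken to be one, and we make no assertion about energy densities.

\subsection*{Outline of the proof}
Section~\ref{sec:filtrations} expresses $\En-\Ar$ through degrees of invariant subbundles and proves Theorem~\ref{thm:type}. The triangular decomposition is the one used in Simpson's main estimate~\cite{Simpson90}. The comparison of kernels and images follows the method of the Arakelov inequalities~\cite{Peters,JZ}, with powers of the Higgs field replaced by factors of its minimal polynomial. Section~\ref{sec:borel} proves Theorem~\ref{thm:group} by maximizing a degree over invariant Borel reductions on all branched covers. Improving a reduction one simple root at a time is a device from reduction theory~\cite{Harder,HN}, and a local comparison of adjacent invariant Borel subgroups occurs in~\cite{GKM}. Section~\ref{sec:geometry} completes the proof of Theorem~\ref{thm:main}, proves Theorem~\ref{thm:geometry}, and derives uniform bounds for monodromy.

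\section{Invariant filtrations on branched covers}\label{sec:filtrations}

We put $\kappa=\deg K_X=2g-2$. A \emph{cover} is a nonconstant holomorphic map $f\colon Y\to X$ from a compact connected Riemann surface, and we denote its degree by $N$. Given a solution $(E,\varphi,h)$ of~\eqref{eq:hitchin} on $X$, we write
\begin{equation*}
V=f^*E,\qquad M=f^*K_X,\qquad \phi=f^*\varphi\in H^0(Y,\End V\otimes M).
\end{equation*}
Then $\deg V=0$ and $\deg M=N\kappa$. The map $df\colon M\to K_Y$ makes $\phi$ a Higgs field on $Y$, and $f^*h$ is a harmonic metric for it. We regard $\phi$ as a one-form whenever we take norms. Its energy and spectral area are $N\En$ and $N\Ar$. In degree computations we use the twist by $M$, so the ramification of $f$ never contributes.

\subsection{The Chern--Weil identity}

For a holomorphic subbundle $S\subset V$, let $\Pi$ be the orthogonal projection onto $S$ and let $\Pi^\perp=1-\Pi$. The following formula is standard~\cite[Lemma~3.2]{Simpson88}.

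\begin{lem}\label{lem:chern-weil}
One has
\begin{equation*}
2\pi\deg S=\int_Y\bigl(|\Pi^\perp\phi\Pi|^2-|\Pi\phi\Pi^\perp|^2-|\bar\partial\Pi|^2\bigr).
\end{equation*}
\end{lem}

\begin{proof}
The curvature formula for a subbundle gives
\begin{equation*}
2\pi\deg S=\int_Y\bigl(\tr(\Pi\, iF)-|\bar\partial\Pi|^2\bigr).
\end{equation*}
With $\phi=\phi_z\,dz$, the Hitchin equation reads $iF=-[\phi_z,\phi_z^*]\,i\,dz\wedge d\bar z$. Hence
\begin{equation*}
\tr(\Pi\,iF)=|\phi\Pi|^2-|\Pi\phi|^2=|\Pi^\perp\phi\Pi|^2-|\Pi\phi\Pi^\perp|^2.\qedhere
\end{equation*}
\end{proof}

Let $0=S_0\subset\cdots\subset S_m=V$ be a filtration by $\phi$-invariant holomorphic subbundles, with orthogonal projections $\Pi_j$. In the smooth orthogonal splitting $V=\bigoplus_jV_j$, where $V_j=S_j\cap S_{j-1}^\perp$, we have
\begin{equation*}
\phi=\sum_{k\geq0}\phi^{(k)},\qquad \phi^{(k)}(V_j)\subset V_{j-k}\otimes M.
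\end{equation*}

\begin{defn}
The filtration is \emph{adapted} if the block diagonal part $\phi^{(0)}$ is normal at every point.
\end{defn}

This holds, for instance, if $\phi$ acts by a scalar on each quotient $S_j/S_{j-1}$.

\begin{prop}\label{prop:identity}
For every adapted filtration,
\begin{equation}\label{eq:identity}
-2\pi\sum_j\deg S_j
=N(\En-\Ar)+\int_Y\Bigl(\sum_{k\geq2}(k-1)|\phi^{(k)}|^2+\sum_j|\bar\partial\Pi_j|^2\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The fields $\phi$ and $\phi^{(0)}$ have the same eigenvalues. Since $\phi^{(0)}$ is normal, the sum of their squared norms is $|\phi^{(0)}|^2$. Therefore
\begin{equation}\label{eq:excess}
N(\En-\Ar)=\int_Y\sum_{k\geq1}|\phi^{(k)}|^2.
\end{equation}
Invariance gives $\Pi_j^\perp\phi\Pi_j=0$. The operator $\Pi_j\phi\Pi_j^\perp$ consists of the blocks $V_b\to V_a\otimes M$ with $a\leq j<b$, so a block of $\phi^{(k)}$ occurs for exactly $k$ values of $j$. Summing Lemma~\ref{lem:chern-weil} over $j$ yields
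\begin{equation*}
-2\pi\sum_j\deg S_j=\int_Y\Bigl(\sum_{k\geq1}k|\phi^{(k)}|^2+\sum_j|\bar\partial\Pi_j|^2\Bigr).
\end{equation*}
Together with~\eqref{eq:excess}, this is the assertion.
\end{proof}

\subsection{Kernels and images}

We construct two adapted filtrations and bound the sum of their degrees from below.

\begin{lem}\label{lem:two-filtrations}
Suppose that $\varphi$ has generic Jordan type $\mu$. On some cover there are adapted filtrations
\begin{equation*}
0=S_0\subset\cdots\subset S_m=V,\qquad
0=I_m\subset\cdots\subset I_0=V,
\end{equation*}
with $m=\mu_1$, such that
\begin{equation}\label{eq:degree-sum}
-\sum_{j=0}^m(\deg S_j+\deg I_j)\leq\frac{N\kappa}{6}\sum_i\mu_i(\mu_i^2-1).
\end{equation}
\end{lem}

\begin{proof}
Let $P_1,\ldots,P_s$ be the invariant factors in Definition~\ref{defn:type}, so that $P_{i+1}$ divides $P_i$ and $P_1$ is the minimal polynomial. Choose $Y$ so that $P_1$ splits over $\C(Y)$. By the divisibility relations, we can order its roots, with multiplicity, so that the first $\mu_i$ of them are the roots of $P_i$ for every $i$. Multiplying back by the chosen one-form gives meromorphic sections $\nu_1,\ldots,\nu_m$ of $M$. They are holomorphic, since they are roots of the monic characteristic polynomial of $\phi$.

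For $0\leq j\leq m$, consider
\begin{equation*}
T_j=(\phi-\nu_1)\cdots(\phi-\nu_j)\colon V\longrightarrow V\otimes M^j.
\end{equation*}
Here $T_0$ is the identity and $T_m=0$. Let $S_j$ be the kernel sheaf of $T_j$, and let $I_j\otimes M^j$ be the saturation of its image. Both $S_j$ and $I_j$ are subbundles of $V$, because $Y$ is a smooth curve. They are invariant, because $T_j$ commutes with $\phi$. Moreover,
\begin{equation*}
(\phi-\nu_j)S_j\subset S_{j-1}\otimes M,\qquad
(\phi-\nu_j)I_{j-1}\subset I_j\otimes M.
\end{equation*}
These inclusions hold at the generic point and hence everywhere. Thus $\phi$ is scalar on every graded piece, and both filtrations are adapted.

At the generic point, $V$ is the direct sum of the modules $\C(Y)[t]/(P_i)$. On the $i$th summand, $T_j$ vanishes if $j\geq\mu_i$. If $j<\mu_i$, it is multiplication by a divisor of $P_i$ of degree $j$, and so has rank $\mu_i-j$. Consequently
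\begin{equation*}
\rank I_j=\sum_i\max(\mu_i-j,0).
\end{equation*}
The induced map $V/S_j\to I_j\otimes M^j$ is generically an isomorphism. Its determinant is a nonzero holomorphic section, so
\begin{equation*}
-\deg S_j=\deg(V/S_j)\leq\deg I_j+N\kappa\,j\rank I_j.
\end{equation*}
We sum over $j$ and use $\sum_{j=0}^nj(n-j)=n(n^2-1)/6$ to obtain~\eqref{eq:degree-sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Apply Proposition~\ref{prop:identity} to the two filtrations of Lemma~\ref{lem:two-filtrations} and add the results. This gives
\begin{equation*}
2N(\En-\Ar)\leq\frac{2\pi N\kappa}{6}\sum_i\mu_i(\mu_i^2-1)=2N\sum_ie_{\mu_i}.
\end{equation*}
A direct sum of uniformizing Higgs bundles of ranks $\mu_i$, with the trivial line bundle used when $\mu_i=1$, is nilpotent of type $\mu$ and has energy $\sum_ie_{\mu_i}$. Hence the bound is attained.

On each cyclic summand the kernel of the Higgs field has dimension at most one. If $\rank\varphi\leq k$, it follows that $\sum_i(\mu_i-1)\leq k$. The function $n\mapsto e_{n+1}$ is a polynomial with nonnegative coefficients and no constant term. It is therefore increasing and superadditive for $n\geq0$, and so $\sum_ie_{\mu_i}\leq e_{k+1}$.
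\end{proof}

Since $\sum_i(\mu_i-1)\leq r-1$ for every partition of $r$, the same superadditivity gives $\sum_ie_{\mu_i}\leq e_r$. This proves the upper bound in~\eqref{eq:main}.

\section{Borel reductions and the case of equality}\label{sec:borel}

Let $(P,\varphi)$ be as in Theorem~\ref{thm:group}. Polystability provides a reduction of $P$ to a maximal compact subgroup solving the Hitchin equations~\cite{Simpson92}. It defines an operation $a\mapsto a^*$ on $\ad P$ and a harmonic metric on $(\ad P,\ad\varphi)$ for which $(\ad a)^*=\ad(a^*)$.

We fix a maximal torus and a Borel subgroup $B\subset G$ containing it. We write $(\cdot,\cdot)$ for the Killing form on the Cartan subalgebra and for its dual. Let $\rho^\vee$ be half the sum of the positive coroots, so that $\alpha(\rho^\vee)=\hgt(\alpha)$, and put
\begin{equation*}
c_G=(\rho^\vee,\rho^\vee)=\sum_{\alpha\in\Delta}\hgt(\alpha)^2.
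\end{equation*}
The constant in Theorem~\ref{thm:group} is $2\pi\kappa c_G$.

\subsection{Degrees of invariant reductions}

\begin{defn}
An \emph{invariant reduction} is a cover $f\colon Y\to X$ together with a holomorphic reduction of $f^*P$ to $B$ whose adjoint bundle $\fb\subset f^*\ad P$ satisfies $\phi\in H^0(\fb\otimes M)$. Each character $\chi$ of $B$ then gives a line bundle $L_\chi$ on $Y$. We define a vector $d$ in the real span of the coroots, and a number $D$, by
\begin{equation*}
\chi(d)=\frac{\deg L_\chi}{N},\qquad
D=(\rho^\vee,d)=\sum_{\alpha\in\Delta}\hgt(\alpha)\,\alpha(d).
\end{equation*}
\end{defn}

Invariant reductions exist. Indeed, the Borel subalgebras containing the values of $\varphi$ form a closed subvariety of the projective variety $P/B$, and this subvariety maps onto $X$. We may take for $Y$ the normalization of an irreducible curve in it that dominates $X$.

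The quantities $d$ and $D$ do not change under pullback to a further cover, and $ND$ is an integer. Expanding the positive roots in simple roots, we obtain
\begin{equation}\label{eq:positive-combination}
D=\sum_{\alpha\ \mathrm{simple}}n_\alpha\,\alpha(d),\qquad n_\alpha>0,\qquad\sum_{\alpha\ \mathrm{simple}}n_\alpha=c_G,
\end{equation}
where the $n_\alpha$ depend only on $G$. The last equality follows by evaluating at $d=\rho^\vee$.

At each point, $\fb\cap\fb^*$ is a Cartan subalgebra stable under $*$, and its root space decomposition is orthogonal. We decompose the Higgs field accordingly as $\phi=\phi_0+\sum_{\alpha>0}\phi_\alpha$.

\begin{lem}\label{lem:borel-bound}
Every invariant reduction satisfies
\begin{equation*}
0\leq\En-\Ar\leq-2\pi D.
\end{equation*}
Equality holds on the right if and only if the root space decomposition is parallel and $\phi_\alpha=0$ whenever $\hgt(\alpha)\geq2$.
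\end{lem}

\begin{proof}
The Lie algebra of $G$ is graded by height, with the Cartan subalgebra in degree zero. The sum of the pieces of degree at least $j$ is $B$-invariant. It therefore defines an $\ad\phi$-invariant holomorphic subbundle $F^j\subset f^*\ad P$. For this filtration,
\begin{equation*}
(\ad\phi)^{(0)}=\ad\phi_0,\qquad
(\ad\phi)^{(k)}=\sum_{\hgt(\alpha)=k}\ad\phi_\alpha\quad(k\geq1).
\end{equation*}
The first operator is diagonal in an orthogonal decomposition, so the filtration is adapted. Since $\deg F^j=N\sum_{\hgt(\alpha)\geq j}\alpha(d)$ and $\sum_{\alpha\in\Delta}\alpha(d)=0$, we have $\sum_j\deg F^j=ND$. Equations~\eqref{eq:identity} and~\eqref{eq:excess} give the two inequalities.

Equality on the right means that the components of height at least two vanish and that $\bar\partial\Pi_j=0$ for all $j$. The projections $\Pi_j$ are Hermitian, so the latter condition says that they are parallel. In that case parallel transport preserves $\fb=F^0$ and $\fb^*$. It acts by inner automorphisms, so it preserves each root line. Conversely, if the root space decomposition is parallel, then so is each $\Pi_j$.
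\end{proof}

\subsection{Modification along a simple root}

For a line subbundle $L$ of a rank-two bundle $W$, we put $\delta(L)=2\deg L-\deg W$.

\begin{lem}\label{lem:rank-two}
Let $W$ be a holomorphic bundle of rank two on $Y$.
\begin{enumerate}
\item If a nonzero trace-free $\psi\in H^0(\End W\otimes M)$ preserves a line subbundle, then it preserves one with $\delta\geq-\deg M$.
\item For every $\varepsilon>0$, there are a cover $Y'\to Y$, of some degree $N'$, and a line subbundle of the pullback of $W$ with $\delta\geq-\varepsilon N'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ act on the line subbundle $L$ by $\nu\in H^0(M)$. The map $\psi-\nu$ is nonzero, because $\psi$ is nonzero and trace-free. It factors through a nonzero map $W/L\to L'\otimes M$, where $L'\otimes M$ is the saturation of its image. The line subbundle $L'$ is invariant, and
\begin{equation*}
\deg W-\deg L\leq\deg L'+\deg M.
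\end{equation*}
Equivalently, $\delta(L)+\delta(L')\geq-2\deg M$. One of $L$ and $L'$ therefore satisfies~(1).

For~(2), put $w=\frac12\deg W$ and let $g_Y$ be the genus of $Y$. The bundle $\Sym^nW$ has slope $nw$. If $R$ is a line bundle of degree $\lfloor nw\rfloor-g_Y$, then Riemann--Roch gives a nonzero map $R\to\Sym^nW$. Its value at the generic point is a binary form of degree $n$, which splits into linear factors on some cover $Y'\to Y$. The factors generate line subbundles $L_1,\ldots,L_n$ of the pullback $W'$ of $W$.

The multiplication map $L_1\otimes\cdots\otimes L_n\to\Sym^nW'$ is injective on every fiber. Its image is thus a line subbundle, and the map from the pullback of $R$ factors through it. Hence
\begin{equation*}
\sum_i\deg L_i\geq N'\deg R\geq N'(nw-g_Y-1).
\end{equation*}
Some $L_i$ has $\delta(L_i)\geq-2N'(g_Y+1)/n$, and it suffices to take $n$ large.
\end{proof}

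\begin{prop}\label{prop:modification}
Fix an invariant reduction on $Y$ and a simple root $\alpha$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There is an invariant reduction on the same cover with $\alpha(d')\geq-\kappa$.
\item[(b)] For every $\varepsilon>0$, there is an invariant reduction on a further cover with $\alpha(d')\geq-\varepsilon$.
\end{enumerate}
In either case, the new reduction can be chosen so that its invariants $d'$ and $D'$ satisfy
\begin{equation}\label{eq:change}
D'-D=\frac{\alpha(d')-\alpha(d)}{(\alpha,\alpha)}.
\end{equation}
\end{prop}

\begin{proof}
Let $Q\supset B$ be the minimal parabolic subgroup attached to $\alpha$, and extend the given reduction to $Q$. The associated bundle with fiber $Q/B\simeq\mathbb P^1$ is the bundle of lines in a rank-two vector bundle $W$, since $Y$ is a curve. The quotient of the adjoint bundle of the $Q$-reduction by its solvable radical is the bundle of trace-free endomorphisms of $W$. Let $\psi\in H^0(\End W\otimes M)$ be the image of $\phi$.

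The $B$-reductions contained in this $Q$-reduction correspond to line subbundles $L\subset W$. Such a reduction is invariant exactly when $\psi$ preserves $L$. Its root bundle is $L_\alpha=\Hom(W/L,L)$, which has degree $\delta(L)$. These statements remain true after a further cover. If $\psi\neq0$, Lemma~\ref{lem:rank-two}(1) gives~(a), because $\deg M=N\kappa$. If $\psi=0$, every line subbundle is invariant, and Lemma~\ref{lem:rank-two}(2) gives~(b).

The old and new reductions induce the same $Q$-reduction, so $\chi(d')=\chi(d)$ for every character $\chi$ of $Q$. These characters span the annihilator of $\alpha^\vee$. Therefore
\begin{equation*}
d'-d=\tfrac12\bigl(\alpha(d')-\alpha(d)\bigr)\alpha^\vee.
\end{equation*}
Pairing with $\rho^\vee$ and using $(\rho^\vee,\alpha^\vee)=2/(\alpha,\alpha)$ gives~\eqref{eq:change}.
\end{proof}

\subsection{Maximal reductions}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
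Let $D_*$ be the supremum of $D$ over all invariant reductions on all covers. By Lemma~\ref{lem:borel-bound}, it is finite and
\begin{equation}\label{eq:sup-bound}
0\leq\En-\Ar\leq-2\pi D_*.
\end{equation}
For an invariant reduction, put $\eta=D_*-D\geq0$. In both cases of Proposition~\ref{prop:modification} we can arrange $\alpha(d')\geq-\kappa$. Since $D'\leq D_*$, equation~\eqref{eq:change} gives
\begin{equation}\label{eq:root-bound}
\alpha(d)\geq-\kappa-(\alpha,\alpha)\eta
\qquad\text{for every simple root }\alpha.
\end{equation}
We insert this in~\eqref{eq:positive-combination} and let $\eta\to0$. The result is $D_*\geq-\kappa c_G$, and~\eqref{eq:sup-bound} proves the inequality.

The uniformizing bundle has the harmonic metric induced by the hyperbolic metric of $X$~\cite{Hitchin92}. Its defining reduction has $d=-\kappa\rho^\vee$ and satisfies the equality conditions of Lemma~\ref{lem:borel-bound}. It therefore attains the bound.

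Suppose conversely that $\En-\Ar=2\pi\kappa c_G$, so that $D_*=-\kappa c_G$. We first show that this supremum is attained. By~\eqref{eq:positive-combination}, every invariant reduction satisfies
\begin{equation*}
\sum_{\alpha\ \mathrm{simple}}n_\alpha\bigl(\alpha(d)+\kappa\bigr)=-\eta\leq0.
\end{equation*}
Combined with~\eqref{eq:root-bound}, this gives $|\alpha(d)+\kappa|\leq C\eta$ for all simple $\alpha$, where $C$ depends only on $G$. Choose a reduction for which
\begin{equation*}
C\eta<\kappa/2,\qquad(\alpha,\alpha)\eta<\kappa/4\quad\text{for all simple }\alpha.
\end{equation*}
On its cover $Y$, the values of $ND$ are integers bounded above. We may therefore assume that it maximizes $D$ among the invariant reductions on $Y$.

Case~(b) of Proposition~\ref{prop:modification} cannot occur for this reduction. Indeed, $\alpha(d)<-\kappa/2$, so the choice $\varepsilon=\kappa/4$ would give $D'-D>\eta$. Hence case~(a) holds for every simple root, and maximality on $Y$ gives $\alpha(d)\geq\alpha(d')\geq-\kappa$. Since $D\leq-\kappa c_G$, we conclude that
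\begin{equation*}
d=-\kappa\rho^\vee,\qquad D=D_*.
\end{equation*}

Equality now holds in Lemma~\ref{lem:borel-bound}. The root space decomposition is parallel, and hence holomorphic. The curvature $F$ takes values in the Cartan subalgebra, and
\begin{equation*}
\phi=\phi_0+\sum_{\alpha\ \mathrm{simple}}\phi_\alpha,\qquad
\phi_\alpha\in H^0(L_\alpha\otimes M).
\end{equation*}
A difference of distinct simple roots is not a root. The Cartan and simple root components of the Hitchin equation are therefore
\begin{equation}\label{eq:components}
F=-\sum_{\alpha\ \mathrm{simple}}[\phi_\alpha,\phi_\alpha^*],\qquad
[\phi_\alpha,\phi_0^*]=0.
\end{equation}
We have $2\pi Nd=\int_YiF$, and $[\phi_\alpha,\phi_\alpha^*]$ is a multiple of $\alpha^\vee$. Every simple coroot occurs in $\rho^\vee$ with a positive coefficient, so no $\phi_\alpha$ vanishes identically. As $\deg(L_\alpha\otimes M)=0$, each $\phi_\alpha$ is nowhere zero. The second equation in~\eqref{eq:components} then gives $\alpha(\phi_0)=0$ for all simple $\alpha$, so $\phi_0=0$.

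It follows that $\varphi$ is regular nilpotent at every point of $X$. A regular nilpotent element lies in a unique Borel subalgebra, which depends holomorphically on it. Our reduction is thus pulled back from an invariant reduction on $X$ with the same vector $d$, and the preceding paragraph applies with $Y=X$. Hence $P$ reduces holomorphically to the torus, and the sections $\phi_\alpha$ identify each simple root bundle with $K_X^{-1}$. The simple roots form a basis of the character lattice, because $G$ is adjoint. So $(P,\varphi)$ is the uniformizing bundle.
\end{proof}

\section{Optimality and the geometry of the moduli space}\label{sec:geometry}

We return to $\SL_r(\C)$. We use two facts about the moduli space: the fibers $\cM_X$ are normal, and their topology is that of solutions of~\eqref{eq:hitchin} modulo unitary gauge transformations~\cite{Cao}. In particular, $\En$ is continuous.

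\subsection{The range of the energy}

The constant $e_r$ is approached at a prescribed spectral area by placing almost all of this area in a long cylinder.

\begin{lem}\label{lem:cylinder}
Let $r=2$. For all $a>0$ and $\ell>4$, there is a point $x\in\cM$ with
\begin{equation*}
\Ar(x)=a,\qquad \En(x)-\Ar(x)\geq e_2-\frac{1+2a}{\sqrt\ell}.
\end{equation*}
\end{lem}

\begin{proof}
For a quadratic differential $q=q(z)\,dz^2$ on $X$, consider
\begin{equation*}
E=K_X^{1/2}\oplus K_X^{-1/2},\qquad
\varphi=\begin{pmatrix}0&q\\1&0\end{pmatrix}.
\end{equation*}
Its harmonic metric is diagonal~\cite[Section~11]{Hitchin87}. Write $w\,i\,dz\wedge d\bar z$ for the squared norm of the lower left entry. Then
\begin{equation*}
|\varphi|^2=\bigl(w+|q(z)|^2/w\bigr)\,i\,dz\wedge d\bar z,\qquad
\partial_z\partial_{\bar z}\log w=2\bigl(w-|q(z)|^2/w\bigr).
\end{equation*}
Let $w_0$ be the solution for $q=0$. At a minimum of $w/w_0$, the equations give $w-|q(z)|^2/w\geq w_0$. Hence $w\geq w_0$ everywhere. The form $\omega_0=w_0\,i\,dz\wedge d\bar z$ is half the hyperbolic area form and has integral $e_2$. The form $\omega_q=2|q(z)|\,i\,dz\wedge d\bar z$ has integral $\Ar$. The difference $|\varphi|^2-\omega_q$ is nonnegative and is at least $\omega_0-\omega_q$. For every open set $U\subset X$, it follows that
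\begin{equation}\label{eq:localization}
\En-\Ar\geq e_2-\int_U\omega_0-\int_{X\setminus U}\omega_q.
\end{equation}

Start with a holomorphic quadratic differential in genus $g$ whose regular horizontal trajectories fill a single cylinder~\cite[Section~21]{Strebel}. Scale the circumference to one and replace the cylinder by one of height $\ell$. This gives a curve $X$ with a holomorphic quadratic differential. Let $q$ be the positive multiple of it for which $\Ar=a$.

Let $y\in(0,\ell)$ be the height coordinate and put $U=\{\sqrt\ell<y<\ell-\sqrt\ell\}$. Then $\int_{X\setminus U}\omega_q=2a/\sqrt\ell$. By the Schwarz lemma, the hyperbolic metric of $X$ is bounded on the cylinder by the complete hyperbolic metric of the cylinder. Thus
\begin{equation*}
\int_U\omega_0\leq\frac12\int_{\sqrt\ell}^{\ell-\sqrt\ell}\frac{(\pi/\ell)^2\,dy}{\sin^2(\pi y/\ell)}
=\frac{\pi}{\ell}\cot\frac{\pi}{\sqrt\ell}\leq\frac1{\sqrt\ell}.
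\end{equation*}
Substitution in~\eqref{eq:localization} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Triangularization in a unitary basis shows that $|\varphi|^2\geq\sum_j|\lambda_j|^2$ at each point, with equality exactly when $\varphi$ is normal there. By~\eqref{eq:hitchin}, this proves the lower bound and its equality case. The upper bound was proved at the end of Section~\ref{sec:filtrations}.

For its equality case, we apply Theorem~\ref{thm:group} to the associated $\PGL_r(\C)$-Higgs bundle. The Killing form is $2r$ times the trace form, so this passage multiplies both $\En$ and $\Ar$ by $2r$. Here $c_G=r^2(r^2-1)/6$, and the constant in Theorem~\ref{thm:group} is $2re_r$. Equality therefore holds exactly when the associated $\PGL_r(\C)$-Higgs bundle is uniformizing. This determines $(E,\varphi)$ up to tensoring by a line bundle. As $\det E$ is trivial, it means that $x$ is uniformizing.

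Uniformizing points have $\Ar=0$, so the values of $\En$ on $\{\Ar=a\}$ lie in $[a,a+e_r)$ when $a>0$. To see that all these values occur, suppose first that $r=2$. Each $\cM_X$ is normal and connected~\cite{Goldman}, hence irreducible. The complement of its nilpotent cone is therefore connected. The map $x\mapsto\sqrt{a/\Ar(x)}\,x$ retracts this complement onto $\cM_X\cap\{\Ar=a\}$, which is then connected as well. This level set contains a point with $\En=\Ar$, namely $(\cO_X^{\oplus2},\diag(\theta,-\theta))$ for a suitable holomorphic one-form $\theta$. By Lemma~\ref{lem:cylinder} and the intermediate value theorem, $\En-\Ar$ takes every value in $[0,e_2)$ on $\{\Ar=a\}$.

For general $r$, we apply $\Sym^{r-1}$. This carries harmonic metrics to harmonic metrics and multiplies both $\En$ and $\Ar$ by $r(r^2-1)/6=e_r/e_2$.
\end{proof}

\subsection{Hitchin fibers and scaling orbits}

We recall two facts going back to Hitchin~\cite{Hitchin87,Hitchin92}, with proofs that fix their normalizations. A pointwise form of the first is due to Li~\cite{LiHitchin}.

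\begin{lem}\label{lem:section}
Every point of the Hitchin section has energy at least $e_r$.
\end{lem}

\begin{proof}
Let $S_k$ be the sum of the first $k$ summands of $\bigoplus_jK_X^{(r+1-2j)/2}$. Then $\deg S_k=k(r-k)(g-1)$, and the Higgs field maps $S_k$ into $S_{k+1}\otimes K_X$. In a unitary frame compatible with this flag, $\Pi_k^\perp\varphi\Pi_k$ consists of the single matrix entry in position $(k+1,k)$. Lemma~\ref{lem:chern-weil} gives
\begin{equation*}
e_r=2\pi\sum_k\deg S_k\leq\sum_k\int_X|\Pi_k^\perp\varphi\Pi_k|^2\leq\En.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:speed}
For every $x\in\cM$, the orbit $t\mapsto tx$, $t>0$, is represented by a smooth path $y_t$ of solutions on a fixed Hermitian bundle such that
\begin{equation*}
\|\dot y_t\|^2=\frac1{2t}\,\frac{d}{dt}\En(tx).
\end{equation*}
\end{lem}

\begin{proof}
On each stable summand, the harmonic metric with fixed determinant depends smoothly on $t$, by the implicit function theorem. We thus obtain a smooth path of complex gauge transformations $g_t$ such that
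\begin{equation*}
y_t=(\bar\partial_t,\varphi_t)=(g_t^{-1}\circ\bar\partial_E\circ g_t,\ t\,g_t^{-1}\varphi g_t)
\end{equation*}
solves~\eqref{eq:hitchin} for a fixed metric. Put $u=g_t^{-1}\dot g_t$. Replacing $g_t$ by $g_tk_t$, where the unitary path $k_t$ solves $\dot k_t=-\frac12(u-u^*)k_t$, we may assume that $u$ is Hermitian. The velocity is
\begin{equation*}
\dot y_t=(a,\psi)=(\bar\partial_tu,[\varphi_t,u])+(0,\varphi_t/t).
\end{equation*}
We differentiate~\eqref{eq:hitchin}, take the trace against $u$, and integrate by parts. This gives
\begin{equation*}
\operatorname{Re}\bigl(\langle a,\bar\partial_tu\rangle_{L^2}+\langle\psi,[\varphi_t,u]\rangle_{L^2}\bigr)=0.
\end{equation*}
Hence $\|\dot y_t\|^2=\operatorname{Re}\langle\psi,\varphi_t/t\rangle_{L^2}$, which is the stated expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
The function $\Ar$ is constant on each Hitchin fiber, so the first assertion follows from Theorem~\ref{thm:main}. A difference equal to $e_r$ requires one of the two points to be uniformizing, and in the nilpotent cone it is realized by taking the other to have zero Higgs field. Next,
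\begin{equation*}
\En(x)\leq\Ar(\sigma(x))+e_r\leq\En(\sigma(x))+e_r,
\end{equation*}
and Lemma~\ref{lem:section} completes the proof of~\eqref{eq:factor-two}.

Suppose now that $\Ar(x)=1$. The function $\sqrt\En=\|\varphi\|_{L^2}$ is $1$-Lipschitz for $d_X$. If $y\in\cM_X$ has $\Ar(y)\leq s^2$, then~\eqref{eq:main} gives
\begin{equation*}
d_X(y,tx)\geq t-\sqrt{s^2+e_r}\geq t-s-\frac{e_r}{2s}.
\end{equation*}
For the opposite inequality, write $\En(\tau x)=\tau^2+b(\tau)$, so that $0\leq b\leq e_r$. By Lemma~\ref{lem:speed},
\begin{equation*}
\|\dot y_\tau\|=\sqrt{1+\frac{b'(\tau)}{2\tau}}\leq1+\frac{b'(\tau)}{4\tau}.
\end{equation*}
Integration by parts gives
\begin{equation*}
\int_s^t\frac{b'(\tau)}{\tau}\,d\tau
=\frac{b(t)}t-\frac{b(s)}s+\int_s^t\frac{b(\tau)}{\tau^2}\,d\tau\leq\frac{e_r}s.
\end{equation*}
Therefore $d_X(sx,tx)\leq t-s+e_r/(4s)$. Since $\Ar(sx)=s^2$, the two bounds prove both~\eqref{eq:distance} and the assertion about the sublevel set.
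\end{proof}

\subsection{Monodromy and isomonodromic leaves}

Finally, we state the consequences for the flat connection $\nabla_h+\varphi+\varphi^*$. Let $\varrho_x$ be its monodromy. We denote by $\Ext_X(\gamma)$ the extremal length of the free homotopy class of $\gamma$, and by $d_T$ the Teichm\"uller distance.

\begin{cor}\label{cor:monodromy}
Let $x\in\cM_X$. If $\gamma\in\pi_1(X)$ and $z_1,\ldots,z_r$ are the eigenvalues of $\varrho_x(\gamma)$, then
\begin{equation*}
\sum_j(\log|z_j|)^2\leq2\Ext_X(\gamma)\bigl(\Ar(x)+e_r\bigr).
\end{equation*}
If $x'\in\cM_{X'}$ has the same monodromy as $x$, then
\begin{equation*}
\Ar(x')\leq\exp\bigl(2d_T(X,X')\bigr)\bigl(\Ar(x)+e_r\bigr).
\end{equation*}
\end{cor}

\begin{proof}
Normalize the metric on $\SL_r(\C)/\SU(r)$ so that a Hermitian matrix $\exp(a)$ moves the base point by $(\tr a^2)^{1/2}$. The translation length of $\varrho_x(\gamma)$ is then $(\sum_j(\log|z_j|)^2)^{1/2}$. The equivariant harmonic map has differential $\varphi+\varphi^*$. Its pullback metric is thus bounded by the conformal metric $4\tr(\varphi_z\varphi_z^*)|dz|^2$, whose area is $2\En(x)$. Every loop homotopic to $\gamma$ has length at least the translation length in this metric. The first inequality follows from the definition of extremal length and~\eqref{eq:main}.

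Equivariant harmonic maps to this symmetric space minimize energy, and precomposition with a $K$-quasiconformal map multiplies energy by at most $K$. Hence $\En(x')\leq\exp(2d_T(X,X'))\En(x)$. Applying~\eqref{eq:main} at $x$ and $x'$ gives the second inequality.
\end{proof}

\end{document}
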